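\documentclass[a4paper,11pt]{article}

\usepackage{a4wide}
\usepackage[english]{babel}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\sgn}{\operatorname{sgn}}

\title{On the expectation of normalized stable functionals\\ up to first passage times}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
\noindent Let $X$ be a strictly stable L\'evy process of index $\alpha$, possibly with jumps of both signs, and $T_1$ its first passage time above $1$. We determine the law of $X_{UT_1}/T_1^{1/\alpha}$, where $U$ is an independent uniform variable, and the exact range of its finite moments. All its finite integer moments are obtained in closed form. For each $\alpha\in(1/2,2]$, exactly one value of the positivity parameter makes this variable centered, and we compute it. The case $\alpha=2$ is due to Elie, Rosenbaum and Yor.
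\end{abstract}

\section{Introduction}

This paper is about the random variables
$$A_a^{(m)}=\frac{1}{T_a^{1+m/\alpha}}\int_0^{T_a}|X_s|^m\sgn(X_s)\,ds,\qquad a>0,~m\geq 0,$$
where $X$ is a strictly stable L\'evy process started from $0$ and $T_a=\inf\{t,~X_t>a\}$. By scaling, their laws do not depend on $a$. We normalize $X$ by
$$\E[e^{izX_t}]=\exp\big(-t|z|^\alpha e^{i\pi\alpha(1/2-\rho)\sgn(z)}\big),$$
where $\rho=\PP[X_1>0]$. With $\hat\rho=1-\rho$, the admissible parameters are
$$0<\alpha\leq 2,\qquad 0<\rho\leq 1,\qquad \alpha\rho\leq 1,\qquad\alpha\hat\rho\leq 1,\qquad(\alpha,\rho)\neq(1,1).$$
Up to a multiplicative constant, this covers every non-deterministic strictly stable process for which $T_1$ is finite. There are positive jumps if and only if $\alpha\rho<1$, and negative jumps if and only if $0<\alpha\hat\rho<1$. We also set
$$\xi_u=\frac{X_{uT_1}}{T_1^{1/\alpha}},\quad 0\leq u<1,\qquad\text{and}\qquad \xi=\xi_U,$$
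with $U$ uniform on $[0,1]$ and independent of $X$. Thus $\E[A_1^{(m)}]=\E[|\xi|^m\sgn(\xi)]$ when $\E[|\xi|^m]$ is finite.\\

\noindent For Brownian motion, Elie, Rosenbaum and Yor \cite{ERY} computed the moments of every order $m\geq 0$ of the positive and negative parts of $\xi$. They found that $\xi$ is centered, although the stopping rule is not symmetric. Rosenbaum and Yor \cite{RY1,RY2,RY3} then obtained the joint law of $\xi$, $T_1$ and the maximum at time $UT_1$, together with other proofs of the centering. The rescaled Brownian path was studied further by Panzo \cite{Pa}. M\"onch \cite{Mo} identified its analogue for continuous self-similar processes as a Palm version, and deduced an identity for stable subordinators. For general stable processes, Letemplier and Simon \cite{LS} studied integrals of powers of the distance to the barrier, without the normalization by $T_1$. We know of no earlier formula for $\E[A_1^{(m)}]$ when $X$ has jumps of both signs.\\

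\noindent We extend the main theorem of \cite{ERY} to all admissible $(\alpha,\rho)$ and all $m\geq 0$. The general formula involves the Wiener--Hopf factors of $X$, which are usually not elementary. Nevertheless, the mean of $\xi$ has a closed form, and so does its variance. We can even compute $\E[\xi_u]$ for each fixed $u$. It turns out that Brownian motion is the end point of an explicit curve of stable processes with the centering property. This curve contains no other symmetric process, and it passes through the Cauchy process with drift $1/\pi$.\\

\noindent Section \ref{m1} presents the results for $m=1$. Section \ref{genm} contains the theorem for arbitrary $m$, its consequences and its proof. The closed forms are proved in Appendix \ref{closed} and the results on the sign of the expectations in Appendix \ref{sign}. Appendix \ref{WH} collects what we need about the Wiener--Hopf factors.

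\section{The case $m=1$}\label{m1}

\subsection{The centering curve}

Let $\psi=\Gamma'/\Gamma$. For $1/2<\alpha\leq 2$, we set
$$\delta(\alpha)=\psi\Big(1+\frac1\alpha\Big)-\psi\Big(2-\frac1\alpha\Big),\qquad \rho^*(\alpha)=\frac12+\frac1\pi\arctan\frac{\delta(\alpha)}{\pi}.$$

\begin{theorem}\label{mean}
The variable $\xi$ is integrable if and only if $\alpha>1/2$. In that case,
$$\E[A_1^{(1)}]=\E[\xi]=-\frac{\alpha\,\Gamma(2-1/\alpha)}{2\pi}\Big(\pi\cos(\pi\rho)+\delta(\alpha)\sin(\pi\rho)\Big).$$
The pair $(\alpha,\rho^*(\alpha))$ is admissible, and $\E[\xi]$ has the sign of $\rho-\rho^*(\alpha)$. In particular, $A_1^{(1)}$ is centered if and only if $\rho=\rho^*(\alpha)$.
\end{theorem}

\noindent Note that the theorem includes the range $1/2<\alpha\leq 1$, where $X_1$ is not integrable. Since $\psi$ is increasing, $\rho^*$ decreases strictly from $1$ to $1/2$ as $\alpha$ goes from $1/2$ to $2$. This gives the following characterization.

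\begin{corollary}
If $X$ is symmetric and $1/2<\alpha<2$, then $\E[\xi]<0$. Hence Brownian motion is the only symmetric stable process for which $\xi$ is centered.
\end{corollary}

\subsection{Sampling at a fixed fraction of the passage time}

The average over $U$ is not needed to obtain an explicit mean. For $0\leq u\leq 1$, let
$$H(u)=\int_0^1\big(\min(u,t)-ut\big)\frac{(1-t)^{1/\alpha-2}}{t}\,dt.$$

\begin{theorem}\label{profile}
Let $\alpha>1/2$. For every $u\in[0,1)$, the variable $\xi_u$ is integrable and
$$\E[\xi_u]=2u\,\E[\xi]+\frac{\alpha\,\Gamma(2-1/\alpha)\sin(\pi\rho)}{\pi}\big(\alpha u-H(u)\big).$$
\end{theorem}

\noindent Since $H''(u)=-(1-u)^{1/\alpha-2}/u$, the mean of the rescaled path is always a convex function of time. Theorems \ref{mean} and \ref{profile} are proved in Appendix \ref{closed}.

\subsection{Consequences for the Cauchy process}

For $\alpha=1$, we have $X_t=\sin(\pi\rho)C_t-t\cos(\pi\rho)$, where $C$ is a standard symmetric Cauchy process. Moreover $\delta(1)=1$ and $H$ is the binary entropy function. Multiplying $X$ by a positive constant multiplies $\xi_u$, in law, by the same constant. We therefore get the following formula.

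\begin{corollary}
Let $d\in\mathbb{R}$ and let $T$ be the first passage time above $1$ of $C_t+d\,t$. For $0<u<1$,
$$\E\Big[\frac{C_{uT}+d\,uT}{T}\Big]=d\,u+\frac1\pi\big(u\log u+(1-u)\log(1-u)\big).$$
Under uniform sampling, the mean is $(d-1/\pi)/2$.
\end{corollary}

\section{The general case}\label{genm}

\subsection{Computation of the expectations}

Write $x^\pm=\max(\pm x,0)$. For $m\geq 0$, with the convention $0^0=0$, let
$$I_\pm^{(m)}=\E\Big[\frac{1}{T_1^{1+m/\alpha}}\int_0^{T_1}(X_s^\pm)^mds\Big]=\E[(\xi^\pm)^m],\qquad c_m=\frac{\alpha\,\Gamma(1+m)}{\Gamma(1+m/\alpha)}.$$
When both expectations are finite, we put $I^{(m)}=I_+^{(m)}-I_-^{(m)}=\E[A_1^{(m)}]$. For $\lambda\geq 0$, we set $\varphi_1(\lambda)=1/(1+\lambda^\alpha)$ and
\begin{equation}\label{darling}
\varphi_\theta(\lambda)=\exp\Big(-\frac{\sin(\pi\theta)}{\pi}\int_0^\infty\frac{\log(1+(\lambda x)^\alpha)}{x^2+2x\cos(\pi\theta)+1}\,dx\Big),\qquad 0\leq\theta<1.
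\end{equation}
For $\theta\in\{\rho,\hat\rho\}$ with $0<\alpha\theta<1$, the formula
$$\mu_\theta(dv)=\frac{\sin(\pi\alpha\theta)}{\pi}\,\frac{v^{\alpha-1}\,dv}{\big(1+2v^\alpha\cos(\pi\alpha\theta)+v^{2\alpha}\big)\varphi_{1-\theta}(v)}$$
defines a probability measure on $(0,\infty)$, see Lemma \ref{factor}. We let $\mu_\theta$ be the Dirac mass at $1$ if $\alpha\theta=1$, and at $+\infty$ if $\theta=0$.

\begin{theorem}\label{main}
Let $V$, $V'$ and $\hat V$ be independent, with laws $\mu_\rho$, $\mu_\rho$ and $\mu_{\hat\rho}$. For every $m\geq 0$,
\begin{align*}
I_+^{(m)}&=c_m\,\E\Big[\int_0^\infty\frac{V\hat V\,d\lambda}{(\lambda+V)^{m+1}(\lambda+V')(\lambda+V+V'+\hat V)}\Big],\\
I_-^{(m)}&=c_m\,\E\Big[\frac{V\hat V}{(V+\hat V)(V'+\hat V)^{m+1}}\log\frac{V+V'+\hat V}{V'}\Big].
\end{align*}
For subordinators, the integrands are understood as their limits when $\hat V\to+\infty$. Furthermore, $I_\pm^{(m)}$ is finite if and only if $m<m_\pm$, where
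$$m_+=\begin{cases}\alpha+\min(\alpha,1)&\text{if $X$ has positive jumps,}\\+\infty&\text{otherwise,}\end{cases}$$
$$m_-=\begin{cases}2\alpha&\text{if $X$ has jumps of both signs,}\\+\infty&\text{otherwise.}\end{cases}$$
\end{theorem}

\noindent The proof is in Section \ref{proofmain}.

\subsection{Comments about Theorem \ref{main}}

\noindent $\bullet$ For $\alpha=2$, we have $X=\sqrt2B$ with $B$ a standard Brownian motion, and $V=V'=\hat V=1$. The change of variable $y=2/(1+\lambda)$ gives
$$I_+^{(m)}=\frac{c_m}{2^{m+2}}\int_0^2\frac{y^{m+1}}{1+y}\,dy,\qquad I_-^{(m)}=\frac{c_m}{2^{m+2}}\log 3.$$
After division by $2^{m/2}$, this is the main theorem of \cite{ERY}.\\

\noindent $\bullet$ We always have $m_+\leq m_-$, so $\E[|\xi|^m]$ is finite exactly when $m<m_+$. For $\alpha<2$, this is a larger range than for $X_1$. For instance, $\xi$ has a finite variance whenever $\alpha>1$. By Jensen's inequality, $A_1^{(m)}$ has a moment of order $k\geq 1$ as soon as $km<m_+$.\\

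\noindent $\bullet$ For Brownian motion, $I^{(m)}$ has the sign of $m-1$, see \cite{ERY}. One could hope that there is always at most one centering exponent, with positive expectations above it. The next result, proved in Appendix \ref{sign}, disproves both parts of this statement. By (i), the second part fails even on the centering curve when $\alpha<1$.

\begin{proposition}\label{propsign}
\emph{(i)} If $\alpha>1$ and $X$ has positive jumps, then $I^{(m)}\to+\infty$ as $m\uparrow\alpha+1$. If $\alpha<1$ and $\rho<1$, then $I^{(m)}\to-\infty$ as $m\uparrow 2\alpha$.

\noindent\emph{(ii)} There is a strictly stable process for which $A_1^{(m)}$ is centered for at least two values of $m>0$.
\end{proposition}

\subsection{Uniform sampling up to the passage time}

We now describe the law of $\xi$. Define two measures $\nu_+$ and $\nu_-$ on $(0,\infty)$ by
$$\int f\,d\nu_\pm=\alpha\,\E\Big[\int_0^\infty\frac{f(z_\pm)\,V\hat V\,d\lambda}{(\lambda+V')(\lambda+V+V'+\hat V)}\Big],\qquad z_+=\lambda+V,\quad z_-=V'+\hat V,$$
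with $\nu_-=0$ for subordinators. For $\alpha>1$, let $M$ be the density of the Mittag-Leffler law of index $1/\alpha$, whose moment of order $m\geq 0$ is $\Gamma(1+m)/\Gamma(1+m/\alpha)$.

\begin{theorem}\label{density}
Let $\cE$ be a standard exponential variable independent of $\xi$. For $y>0$, the density of $\cE^{1/\alpha}\xi$ at $\pm y$ is $\int e^{-zy}\nu_\pm(dz)$. This determines the law of $\xi$. If $\alpha>1$, the density of $\xi$ at $\pm y$ is $\int M(zy)\,\nu_\pm(dz)$.
\end{theorem}

\noindent The first assertion is Equation \eqref{mix} below. The others follow from it by injectivity of the Mellin transform, since it gives $I_\pm^{(m)}=c_m\int z^{-m-1}\nu_\pm(dz)$ for $0\leq m<m_+$.\\

\noindent The second moment also has a closed form. It involves the meromorphic function
\begin{equation}\label{defr}
r(p)=\frac{\sin\big(\pi(\rho+p/\alpha)\big)}{\sin\big(\pi(p+1)/\alpha\big)},
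\end{equation}
which is identically $1$ when $X$ has no positive jumps.

\begin{theorem}\label{second}
The variable $\xi$ is square integrable if and only if $\alpha>1$. In that case, $6\,\Gamma(1+2/\alpha)\,\E[\xi^2]$ is the derivative at $p=0$ of
$$(p+2)(p+2-\alpha)(2p+1-\alpha)\,r(p)r(p+1)+(\alpha-1)(6p+5-\alpha)\,r(0)r(p).$$
\end{theorem}

\noindent The proof is in Appendix \ref{closed}. For $X=\sqrt2B$ we get $\E[\xi^2]=2/3$, in agreement with the value $1/3$ found for $B$ in \cite{RY1}.\\

\noindent If $X$ has positive jumps, then $m_+<3$, so Theorems \ref{mean} and \ref{second} give all the finite moments of $\xi$ of positive integer order. The remaining case is simpler. If $X$ has no positive jumps, we show in Section \ref{proofmain} that
\begin{equation}\label{specneg}
\sum_{n\geq 0}\frac{\Gamma(1+n/\alpha)}{n!}\,\E[\xi^n]\,x^n=\frac{-\alpha\log(1-x)}{(1+x)^\alpha-1},\qquad 0<|x|<1.
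\end{equation}

\subsection{Remaining questions}

For general $m$, we have not reduced the integrals of Theorem \ref{main} to a closed form, and we do not determine the set of all centering exponents of a given process. In particular, we do not know whether it can have more than two elements.

\subsection{Proof of Theorem \ref{main}}\label{proofmain}

Let $\cE$ be a standard exponential variable, independent of $X$ and $U$. We set
$$S=\sup_{s\leq\cE}X_s,\qquad Y=X_\cE,\qquad D=S-Y,$$
and we let $S'$ be a copy of $S$, independent of everything else. By the Wiener--Hopf factorization, see \cite[Chapter VI]{Be}, $S$ and $D$ are independent and $D$ has the law of $-\inf_{s\leq\cE}X_s$. By Lemma \ref{factor}, applied to $X$ and $-X$, the variables $S$ and $D$ are exponential with random rates $V$ and $\hat V$. For subordinators, $D=0$. For $b>0$, let
$$W_b=(S'-bD)^+,\qquad \ell_b=\log\Big(1+\frac{W_b}{bS}\Big),\qquad \ell=\ell_1.$$
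Frullani's formula reads
\begin{equation}\label{frullani}
\ell_b=\int_0^\infty e^{-\lambda bS}\big(1-e^{-\lambda W_b}\big)\frac{d\lambda}{\lambda}.
\end{equation}

\subsubsection*{Step 1: Averaging over the level}

We integrate over the level $a$ against $da/a$. Up to scaling, this is the device used in \cite{ERY}, and it is close to the Palm viewpoint of \cite{Mo}. Here we discount at different rates before and after the sampling time. The extra parameter $b$ is what will produce the closed forms.

\begin{lemma}\label{palm}
Let $Z_t$ denote either $X_t$ or $\sup_{s\leq t}|X_s|$, and let $\zeta_u=Z_{uT_1}/T_1^{1/\alpha}$. For $b>0$ and $f$ a non-negative Borel function,
$$\int_0^1du\int_0^\infty dt\,e^{-t(u+b^\alpha(1-u))}\,\E[f(t^{1/\alpha}\zeta_u)]=\alpha\,\E[f(Z_\cE)\,\ell_b].$$
\end{lemma}

\begin{proof}
By scaling, $\E[\exp(-b^\alpha T_y)]=\PP[S'/b>y]$. The Markov property at time $s$ therefore gives
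\begin{equation}\label{markov}
\E\Big[\int_0^{T_a}e^{-s-b^\alpha(T_a-s)}f(Z_s)\,ds\Big]=\E\big[f(Z_\cE)\ind_{\{S\leq a<S+W_b/b\}}\big],
\end{equation}
because $\{S\leq a,~S'/b>a-Y\}=\{S\leq a<S+W_b/b\}$. We integrate both sides against $\alpha\,da/a$. On the right, we obtain $\alpha\E[f(Z_\cE)\ell_b]$. By scaling, the left-hand side of \eqref{markov} is the expectation of
$$t\int_0^1e^{-t(u+b^\alpha(1-u))}f(t^{1/\alpha}\zeta_u)\,du,\qquad\text{where } t=a^\alpha T_1.$$
For a fixed path, $\alpha\,da/a=dt/t$, and the lemma follows from Fubini's theorem.
\end{proof}

\noindent For $b=1$, the lemma says that
\begin{equation}\label{palm1}
\E[f(\cE^{1/\alpha}\xi)]=\alpha\,\E[f(S-D)\,\ell].
\end{equation}

\subsubsection*{Step 2: The two formulas}

We condition on the rates $V$, $V'$ and $\hat V$ of $S$, $S'$ and $D$. Given also $D$, the mean of $1-e^{-\lambda W_1}$ is $e^{-V'D}\lambda/(\lambda+V')$. Hence \eqref{frullani} and \eqref{palm1} yield
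\begin{equation}\label{cond}
\E[f(\cE^{1/\alpha}\xi)]=\alpha\,\E\Big[\int_0^\infty f(S-D)\,e^{-\lambda S-V'D}\frac{d\lambda}{\lambda+V'}\Big].
\end{equation}
Given the rates, the mean of $f(S-D)e^{-\lambda S-V'D}$ is
$$V\hat V\int_0^\infty\!\!\int_0^\infty f(x-y)e^{-z_+x-z_-y}dx\,dy=\frac{V\hat V}{z_++z_-}\int_0^\infty\big(f(y)e^{-z_+y}+f(-y)e^{-z_-y}\big)dy.$$
For subordinators, it is simply $V\int_0^\infty f(y)e^{-z_+y}dy$. In all cases,
\begin{equation}\label{mix}
\E[f(\cE^{1/\alpha}\xi)]=\int_0^\infty\Big(f(y)\int e^{-zy}\nu_+(dz)+f(-y)\int e^{-zy}\nu_-(dz)\Big)dy.
\end{equation}
Taking $f(y)=(y^\pm)^m$, we get $I_\pm^{(m)}=c_m\int z^{-m-1}\nu_\pm(dz)$. This is the formula for $I_+^{(m)}$. For $I_-^{(m)}$, it remains to use
$$\int_0^\infty\frac{d\lambda}{(\lambda+V')(\lambda+V+V'+\hat V)}=\frac{1}{V+\hat V}\log\frac{V+V'+\hat V}{V'}.$$

\noindent Suppose that $X$ has no positive jumps. Then $V=V'=1$, and the Wiener--Hopf factorization gives $\E[e^{-\lambda D}]=(\lambda-1)/(\lambda^\alpha-1)$. With $f(y)=e^{xy}$ and $0<|x|<1$, Equation \eqref{cond} becomes
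$$\E[\exp(x\cE^{1/\alpha}\xi)]=\frac{\alpha x}{(1+x)^\alpha-1}\int_0^\infty\frac{d\lambda}{(1+\lambda)(1+\lambda-x)},$$
which proves \eqref{specneg}.

\subsubsection*{Step 3: The range of finite moments}

Below, $c$ denotes a positive constant which may change from line to line. If $X$ has positive jumps, the density of $\mu_\rho$ is equivalent to $cv^{\alpha-1}$ at $0$, so $\PP[S>x]=\E[e^{-xV}]\sim cx^{-\alpha}$ at infinity. Otherwise $S$ is exponential. Likewise, $\PP[D>x]\sim cx^{-\alpha}$ if $X$ has negative jumps, and otherwise $D$ is exponential or zero. By Lemma \ref{factor}(i), $\E[S^{-\varepsilon}]$ is finite for $0<\varepsilon<\alpha\rho$. Consequently $\ell\leq\log(1+S'/S)$ has moments of all orders. By \eqref{palm1}, we have to decide when $\E[(Y^\pm)^m\ell]$ is finite.\\

\noindent Since $\ell=0$ unless $D<S'$, we have $(Y^-)^m\ell\leq\min(D,S')^m\ell$. By independence and H\"older's inequality, this is integrable for $m<m_-$. Conversely, suppose that there are jumps of both signs. On the event $\{S\leq 1,~D\geq 2,~S'>2D\}$, we have $Y^-\geq D/2$ and $\ell\geq\log D$. Therefore
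\begin{equation}\label{lower}
\E[(Y^-)^m\ell]\geq c\,2^{-m}\,\E\big[D^{m-\alpha}\log(D)\ind_{\{D\geq 2\}}\big],
\end{equation}
which is infinite for $m\geq 2\alpha$.\\

\noindent For the positive part, we have $(Y^+)^m\ell\leq S^m\ell$. This is always integrable if there are no positive jumps, so suppose that there are some. Let $\gamma=\min(\alpha,1)$. If $m<\alpha+\gamma$, we can choose $\theta\in(0,\gamma)$ with $-\alpha\rho<m-\theta<\alpha$. From $\log(1+x)\leq x^\theta/\theta$, we get
$$\E[S^m\ell]\leq\theta^{-1}\,\E[S^{m-\theta}]\,\E[S^\theta]<\infty.$$
Conversely, for $x\geq 2$,
$$\E\Big[\log\Big(1+\frac{(S'-1)^+}{x}\Big)\Big]\geq\frac{1}{2x}\int_0^x\PP[S'>1+y]\,dy\geq cx^{-\gamma}.$$
Restricting to $\{D\leq 1,~S\geq 2\}$, we obtain $\E[(Y^+)^m\ell]\geq c\,2^{-m}\,\E[S^{m-\gamma}\ind_{\{S\geq 2\}}]$. This is infinite for $m\geq\alpha+\gamma$, and Theorem \ref{main} is proved.\qed

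\appendix

\section*{Appendices}

\section{Proof of Theorems \ref{mean}, \ref{profile} and \ref{second}}\label{closed}

The conditions for the integrability of $\xi$ and $\xi^2$ are part of Theorem \ref{main}. We assume $\alpha>1/2$ and keep the notation of Section \ref{proofmain}. For an integer $0\leq k<m_+$ and $b,\lambda>0$, we define
$$G_k(b,\lambda)=\E\big[Y^ke^{-\lambda bS}(1-e^{-\lambda W_b})\big],\qquad C_k(b)=\E\big[(-D)^k\ind_{\{bD<S'\}}\big].$$
These are finite, since $k<m_-$ implies $\E[\min(D,S'/b)^k]<\infty$. Lemma \ref{palm} shows that $\E[|Y|^k\ell_b]$ is at most a constant times $\E[|\xi|^k]$. Together with \eqref{frullani}, it gives
\begin{equation}\label{start}
\Gamma\Big(1+\frac k\alpha\Big)\int_0^1\frac{\E[\xi_u^k]\,du}{\big(u+b^\alpha(1-u)\big)^{1+k/\alpha}}=\alpha\int_0^\infty G_k(b,\lambda)\frac{d\lambda}{\lambda},
\end{equation}
where both integrals converge absolutely. We first show that $G_k$ is linear in the single Wiener--Hopf factor $\varphi(\lambda)=\E[e^{-\lambda S}]$ and its derivatives. We then compute the right-hand side of \eqref{start} from the functional equation of the Mellin transform of $\varphi$.

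\subsection*{Step 1: Differentiating in the discount rate}

Let $b\neq 1$. For $f=1$, Equation \eqref{markov} reads
$$\PP[S\leq a<S+W_b/b]=\frac{\E[e^{-T_a}]-\E[e^{-b^\alpha T_a}]}{b^\alpha-1}=\frac{\PP[S>a]-\PP[S>ab]}{b^\alpha-1}.$$
Integrating against $\lambda be^{-\lambda ba}da$, we find
\begin{equation}\label{G0}
G_0(b,\lambda)=\frac{\varphi(\lambda)-\varphi(b\lambda)}{b^\alpha-1}.
\end{equation}
Outside the null event $\{bD=S'\}$, we have
$$\partial_b\big[e^{-\lambda bS}(1-e^{-\lambda W_b})\big]=-\lambda Ye^{-\lambda bS}(1-e^{-\lambda W_b})-\lambda De^{-\lambda bS}\ind_{\{bD<S'\}}.$$
On $[b_0,\infty)$, the function being differentiated is Lipschitz with constant $\lambda(S+D)e^{-\lambda b_0S}\ind_{\{b_0D<S'\}}$. So for $k+1<m_+$ we may differentiate $G_k$ under the expectation, and
\begin{equation}\label{rec}
G_{k+1}(b,\lambda)=-\frac1\lambda\,\partial_bG_k(b,\lambda)-\E\big[Y^kDe^{-\lambda bS}\ind_{\{bD<S'\}}\big].
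\end{equation}
Since $S$ is independent of $(D,S')$, the case $k=0$ is
\begin{equation}\label{G1}
G_1(b,\lambda)=-\frac1\lambda\,\partial_bG_0(b,\lambda)+C_1(b)\varphi(b\lambda).
\end{equation}

\subsection*{Step 2: Taking Mellin transforms}

The two terms in \eqref{G1} need not be separately integrable against $d\lambda/\lambda$. We thus use the continued Mellin transform $f^*(p)$ defined in Appendix \ref{WH}. By Lemma \ref{factor}, the function $\Phi=\varphi^*$ satisfies
\begin{equation}\label{Phi}
\Phi(p+1)=-r(p)\Phi(p),\qquad \Phi(p)\sim-1/p\quad\text{as }p\to 0.
\end{equation}
Let $F(b,q)=(b^q-1)/(b^\alpha-1)$, which is analytic in $(b,q)$, including at $b=1$. We write $F_b$ and $F_{bb}$ for its derivatives in $b$. From \eqref{G0}, \eqref{G1}, \eqref{Phi} and the rules \eqref{rules}, we get $G_0^*(b,p)=-\Phi(p)F(b,p)$ and
\begin{equation}\label{G1star}
G_1^*(b,p)=-b^p\Phi(p)\big[r(p)b^{-p}F_b(b,p+1)-C_1(b)\big].
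\end{equation}
Put $z=1-b^\alpha$ and $s=(p+1)/\alpha$. A direct computation followed by Taylor's formula gives
$$b^{-p}F_b(b,p+1)=\alpha\,\frac{(1-z)^{1-s}-1+(1-s)z}{z^2}=\alpha s(s-1)\int_0^1\frac{u\,du}{\big(1-z(1-u)\big)^{1+s}}.$$
We introduce
\begin{equation}\label{kappa}
\kappa(p)=\alpha^2s(s-1)r(p)=-\frac{\alpha^2}{\pi}\,\Gamma(1+s)\Gamma(2-s)\sin\big(\pi(\rho+p/\alpha)\big).
\end{equation}
This function is holomorphic near $p=0$ because $1/\alpha<2$. Hence so is the bracket in \eqref{G1star}, even for $\alpha=1$.\\

\noindent The integral on the right of \eqref{start} converges absolutely. So $G_1^*(b,\cdot)$ is holomorphic at $0$, and its value there is this integral. But $-b^p\Phi(p)\sim 1/p$. Therefore the bracket in \eqref{G1star} vanishes at $p=0$, and $G_1^*(b,0)$ is its derivative at $0$. The unknown constant $C_1(b)$ disappears in this derivative, and \eqref{start} becomes
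\begin{equation}\label{stieltjes}
\Gamma\Big(1+\frac1\alpha\Big)\int_0^1\frac{\E[\xi_u]\,du}{\big(1-z(1-u)\big)^{1+1/\alpha}}=\frac{d}{dp}\bigg[\kappa(p)\int_0^1\frac{u\,du}{\big(1-z(1-u)\big)^{1+s}}\bigg]_{p=0}.
\end{equation}

\subsection*{Step 3: The centering curve}

By continuity, \eqref{stieltjes} also holds at $z=0$, where it gives $\E[\xi]=\kappa'(0)/(2\Gamma(1+1/\alpha))$. From \eqref{kappa},
\begin{equation}\label{values}
\begin{split}
\kappa(0)&=-\frac{\alpha^2}{\pi}\,\Gamma(1+1/\alpha)\Gamma(2-1/\alpha)\sin(\pi\rho),\\
\kappa'(0)&=-\frac{\alpha}{\pi}\,\Gamma(1+1/\alpha)\Gamma(2-1/\alpha)\big(\pi\cos(\pi\rho)+\delta(\alpha)\sin(\pi\rho)\big).
\end{split}
\end{equation}
This proves the formula of Theorem \ref{mean}. Since $\delta(\alpha)=-\pi\cot(\pi\rho^*)$, we have
$$-\pi\cos(\pi\rho)-\delta(\alpha)\sin(\pi\rho)=\frac{\pi\sin\big(\pi(\rho-\rho^*)\big)}{\sin(\pi\rho^*)},$$
which gives the sign of $\E[\xi]$. As $1/2\leq\rho^*<1$ and $\rho^*(2)=1/2$, admissibility only requires $\rho^*(\alpha)\leq 1/\alpha$ for $1<\alpha<2$. For $\rho=1/\alpha$ we have $\kappa(p)=(p+1)(p+1-\alpha)$, so $\kappa'(0)=2-\alpha>0$. Hence $\rho^*(\alpha)<1/\alpha$, and Theorem \ref{mean} is proved.

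\subsection*{Step 4: The mean at a fixed fraction}

We expand both sides of \eqref{stieltjes} in powers of $z$, for $|z|<1$. For every $n\geq 0$, we obtain
\begin{equation}\label{moments}
\Gamma\Big(1+\frac1\alpha\Big)\int_0^1(1-u)^n\,\E[\xi_u]\,du=\frac{1}{(n+1)(n+2)}\Big(\kappa'(0)+\frac{\kappa(0)}{\alpha}\sum_{j=1}^n\frac{1}{j+1/\alpha}\Big).
\end{equation}
On the other hand,
$$\int_0^1\big(\min(u,t)-ut\big)(1-u)^ndu=\frac{(1-t)-(1-t)^{n+2}}{(n+1)(n+2)},$$
and therefore
$$\int_0^1(1-u)^n\big(H(u)-\alpha u\big)du=\frac{1}{(n+1)(n+2)}\sum_{j=1}^n\frac{1}{j+1/\alpha}.$$
An integrable function on $[0,1]$ is determined by its moments. So \eqref{moments} implies that for almost every $u$,
$$\Gamma(1+1/\alpha)\,\E[\xi_u]=\kappa'(0)u+\frac{\kappa(0)}{\alpha}\big(H(u)-\alpha u\big).$$
By \eqref{values}, this is the formula of Theorem \ref{profile}.\\

\noindent The path $u\mapsto\xi_u$ is right-continuous. To reach every $u<1$, it is thus enough to show that $\zeta_u=\sup_{v\leq u}|\xi_v|$ is integrable. Let $J=-\inf_{s\leq\cE}X_s$ and $S''=Y+J$. By the Wiener--Hopf factorization of $-X$, the variables $J$ and $S''$ are independent, with the laws of $D$ and $S$. If $\ell>0$, then $S'>D\geq -Y=J-S''$. Consequently
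$$\ell\,\sup_{s\leq\cE}|X_s|\leq S\ell+\min(J,S'+S'')\,\ell.$$
The first term is integrable by Step 3 of Section \ref{proofmain}. The minimum has a tail $O(x^{-2\alpha})$ with $2\alpha>1$, so the second term is integrable by H\"older's inequality. Lemma \ref{palm} with $b=1$ now gives $\int_0^1\E[\zeta_u]du<\infty$. As $\zeta$ is non-decreasing, $\E[\zeta_u]$ is finite for all $u<1$. This proves Theorem \ref{profile}.

\subsection*{Step 5: The second moment}

Let $\alpha>1$ and $b\neq 1$. Since the bracket in \eqref{G1star} vanishes at $0$, we have $C_1(b)=r(0)F_b(b,1)$. In particular, $C_1$ is smooth. Equation \eqref{rec} for $k=1$ and Equation \eqref{G1} give
$$G_2(b,\lambda)=\frac{1}{\lambda^2}\,\partial_b^2G_0(b,\lambda)-\frac{C_1'(b)}{\lambda}\varphi(b\lambda)-2C_1(b)\varphi'(b\lambda)+C_2(b)\varphi(b\lambda).$$
By \eqref{Phi} and \eqref{rules},
$$G_2^*(b,p)=-b^p\Phi(p)\Big[r(p)r(p+1)b^{-p}F_{bb}(b,p+2)-r(p)\big(bC_1'(b)+2(p+1)C_1(b)\big)-C_2(b)\Big].$$
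The function $r$ is holomorphic at $0$ and $1$ for $1<\alpha<2$, and it is constant for $\alpha=2$. As in Step 2, $G_2^*(b,0)$ is the derivative of the bracket at $p=0$, and $C_2(b)$ plays no role. We insert this in \eqref{start} and let $b\to 1$. We have
$$F_b(1,q)=\frac{q(q-\alpha)}{2\alpha},\qquad F_{bb}(1,q)=\frac{q(q-\alpha)(2q-\alpha-3)}{6\alpha}.$$
Hence $6\alpha F_{bb}(b,p+2)$ tends to $(p+2)(p+2-\alpha)(2p+1-\alpha)$, and
$$-6\alpha\big(bC_1'(b)+2(p+1)C_1(b)\big)\longrightarrow(\alpha-1)(6p+5-\alpha)\,r(0).$$
The derivatives in $p$ converge as well, by analyticity. This proves Theorem \ref{second}.\qed

\section{Proof of Proposition \ref{propsign}}\label{sign}

\subsection{Behavior at the end of the range}

If $\alpha>1$ and there are positive jumps, then $m_+=\alpha+1<m_-$. As $m\uparrow m_+$, the quantity $I_-^{(m)}$ stays bounded, while $I_+^{(m)}\to+\infty$ by Fatou's lemma.\\

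\noindent Now let $\alpha<1$ and $\rho<1$. For $x>0$,
$$\E[\log(1+S'/x)]=\int_0^\infty\frac{\PP[S'>y]}{x+y}\,dy\leq cx^{-\alpha}.$$
So $\E[(Y^+)^m\ell]\leq c\,\E[S^{m-\alpha}]$, which is $O\big((2\alpha-m)^{-1}\big)$ as $m\uparrow 2\alpha$. For $m$ close to $2\alpha$, an integration by parts in \eqref{lower} shows that $\E[(Y^-)^m\ell]$ is at least
$$c\int_2^\infty x^{m-2\alpha-1}\log x\,dx\sim\frac{c}{(2\alpha-m)^2}.$$
By \eqref{palm1}, this proves (i).

\subsection{Two centering exponents}

Let $P$ be the point $(1,\rho^*(1))$, which is interior to the set of admissible parameters. We first check that
$$I^{(1/2)}=\frac{\alpha}{\Gamma(1+1/(2\alpha))}\,\E\big[|S-D|^{1/2}\sgn(S-D)\,\ell\big]$$
is a continuous function of $(\alpha,\rho)$ at $P$. The integrand is continuous in $(S,D,S')$ on $\{S>0\}$, and by \eqref{darling} the law of this triplet is weakly continuous in the parameters. Equation \eqref{darling} also gives, uniformly near $P$ and for $\theta\in\{\rho,\hat\rho\}$,
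$$1-\varphi_\theta(\lambda)\leq c\lambda^{4/5},\qquad \varphi_\theta(\lambda)\leq(1+\lambda^\alpha)^{-c'},$$
with $c,c'>0$. The first bound comes from $\log(1+y^\alpha)\leq cy^{4/5}$, and the second from restricting the integral to $x\geq 1$. Hence $\E[S^{3/4}]$, $\E[D^{3/4}]$ and $\E[S^{-\varepsilon}]$ are bounded near $P$, for some $\varepsilon>0$. By H\"older's inequality, the integrand is bounded in $L^{5/4}$, and the continuity follows.\\

\noindent At $P$ we have $I^{(1)}=0$. If $I^{(1/2)}$ vanishes there too, (ii) is proved. Otherwise, let $\sigma\in\{-1,1\}$ be its sign. Choose $(\alpha,\rho)$ so close to $P$ that $I^{(1/2)}$ keeps this sign and $X$ has jumps of both signs, and such that
$$\sigma(\alpha-1)>0,\qquad\sigma\big(\rho-\rho^*(\alpha)\big)<0.$$
Then $I^{(1)}$ has sign $-\sigma$ by Theorem \ref{mean}, and $I^{(m)}$ has sign $\sigma$ for $m$ close to $m_+$ by (i). The function $m\mapsto I^{(m)}$ is continuous on $(0,m_+)$. It therefore has a zero in $(1/2,1)$ and another in $(1,m_+)$.\qed

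\section{Some facts about the function $\varphi$}\label{WH}

The material of this appendix is essentially known. Formula \eqref{darling} is Darling's integral, see \cite{Da,GJ}. The representation of $S$ as a mixture of exponential variables is due to Rogers \cite{Ro}, and the mixing measure was computed by Kuznetsov and Kwa\'snicki \cite{KK}. The functional equations are due to Kuznetsov \cite{Ku}. We give short proofs, because we need these facts for all admissible parameters.

\subsection{The continued Mellin transform}

Consider a smooth function $f$ on $(0,\infty)$. We say that $f$ has \emph{power expansions} if for every $N$ it is a finite linear combination of terms $\lambda^a(\log\lambda)^j$, with $a$ real and $j$ a non-negative integer, up to $O(\lambda^N)$ at $0$, and another such combination up to $O(\lambda^{-N})$ at infinity. Then each of the integrals in
$$f^*(p)=\int_0^1f(\lambda)\lambda^{-p-1}d\lambda+\int_1^\infty f(\lambda)\lambda^{-p-1}d\lambda$$
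converges in a half-plane and extends meromorphically to $\mathbb{C}$. We define $f^*$ as the sum of the two extensions.\\

\noindent If $\int_0^\infty|f(\lambda)|d\lambda/\lambda$ is finite, all the exponents $a$ are positive at $0$ and negative at infinity. In that case $f^*$ is holomorphic at $0$ and $f^*(0)=\int_0^\infty f(\lambda)d\lambda/\lambda$.\\

\noindent Suppose now that $f$ is holomorphic in a sector $\Sigma=\{|\arg\lambda|<\omega\}$ of the Riemann surface of the logarithm, and that the expansions hold uniformly on closed subsectors. By Cauchy's estimates, the same is true of $f'$. For $j\in\mathbb{Z}$ and $b\in\Sigma$, we have
\begin{equation}\label{rules}
(\lambda^jf)^*(p)=f^*(p-j),\qquad (f')^*(p)=(p+1)f^*(p+1),\qquad f(b\,\cdot)^*(p)=b^pf^*(p).
\end{equation}
The first rule is immediate. The other two follow from integration by parts and from Cauchy's theorem, applied to each of the two integrals: the boundary terms at $1$, respectively the integrals from $1$ to $b$, cancel in the sum. These rules also show that the transform of $f(b\,\cdot)$ commutes with $\partial_b$.

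\subsection{The Wiener--Hopf factor}

\begin{lemma}\label{factor}
Let $\varphi(\lambda)=\E[e^{-\lambda S}]$ and $\Sigma=\{|\arg\lambda|<\pi(1+1/\alpha-\rho)\}$.

\noindent\emph{(i)} We have $\varphi=\varphi_\rho$. This function extends holomorphically to $\Sigma$ and has power expansions, uniformly on closed subsectors. Their leading terms are $1$ at $0$ and $\lambda^{-\alpha\rho}$ at infinity.

\noindent\emph{(ii)} The measure $\mu_\rho$ is a probability and $\varphi(\lambda)=\int\frac{v}{v+\lambda}\,\mu_\rho(dv)$.

\noindent\emph{(iii)} The function $\Phi=\varphi^*$ satisfies \eqref{Phi}, with $r$ given by \eqref{defr}.
\end{lemma}

\begin{proof}
We use two classical formulas, see \cite[Chapter VI]{Be} and \cite[Section 2.6]{Zo}:
$$-\log\varphi(\lambda)=\int_0^\infty\frac{e^{-t}}{t}\,\E\big[1-e^{-\lambda X_t^+}\big]dt,\qquad \E[(X_1^+)^s]=\frac{\sin(\pi\rho s)}{\sin(\pi s)}\,\frac{\Gamma(1-s/\alpha)}{\Gamma(1-s)},$$
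where $0<\operatorname{Re}s<\min(\alpha,1)$. By scaling and Fubini's theorem, they give in this strip
$$-\int_0^\infty\lambda^{-s-1}\log\varphi(\lambda)\,d\lambda=K(s),\qquad K(s)=\frac{\pi\sin(\pi\rho s)}{s\sin(\pi s)\sin(\pi s/\alpha)}.$$
The function $-\log\varphi_\rho$ has the same transform, since
$$\int_0^\infty\frac{\log(1+\lambda^\alpha)}{\lambda^{s+1}}d\lambda=\frac{\pi}{s\sin(\pi s/\alpha)},\qquad\frac{\sin(\pi\rho)}{\pi}\int_0^\infty\frac{x^s\,dx}{x^2+2x\cos(\pi\rho)+1}=\frac{\sin(\pi\rho s)}{\sin(\pi s)},$$
the second formula being used for $\rho<1$. Thus $\varphi=\varphi_\rho$. Mellin inversion on a line $\operatorname{Re}s=s_0$ of the strip gives
\begin{equation}\label{MB}
-\log\varphi(\lambda)=\frac{1}{2\pi i}\int_{\operatorname{Re}s=s_0}K(s)\lambda^s\,ds.
\end{equation}
For $|\operatorname{Im}s|\geq 1$, we have $|K(s)|\leq c\exp(-\pi(1+1/\alpha-\rho)|\operatorname{Im}s|)$, so \eqref{MB} is holomorphic on $\Sigma$. The poles of $K$ are real. Moving the line to the right gives an expansion at $0$ with positive exponents. Since $K$ is even and $K(s)\sim\alpha\rho/s^2$ at $0$, moving it to the left gives $\alpha\rho\log\lambda$ plus an expansion with negative exponents. Taking exponentials, we obtain (i).\\

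\noindent If $\alpha\rho=1$, then $K(s)=\pi/(s\sin(\pi s))$, so $\varphi(\lambda)=1/(1+\lambda)$ and (ii) holds. If $\alpha\rho<1$, then $\Sigma$ contains $\{|\arg\lambda|\leq\pi\}$. For $\arg\lambda=\pi/2$, the Wiener--Hopf factorization reads
$$\varphi(\lambda)\,\varphi_{\hat\rho}(\lambda e^{-i\pi})\,\big(1+e^{-i\pi\alpha\hat\rho}\lambda^\alpha\big)=1.$$
By analytic continuation, $1/\varphi(ve^{i\pi})=\varphi_{\hat\rho}(v)(1+e^{i\pi\alpha\rho}v^\alpha)$ for $v>0$. The function $\varphi$ is bounded near $0$ and vanishes at infinity. So Cauchy's formula on a keyhole contour gives, for $\lambda>0$,
$$\varphi(\lambda)=-\frac1\pi\int_0^\infty\frac{\operatorname{Im}\varphi(ve^{i\pi})}{v+\lambda}\,dv=\int\frac{v}{v+\lambda}\,\mu_\rho(dv).$$
Letting $\lambda\downarrow 0$, we see that $\mu_\rho$ has mass one. This proves (ii).\\

\noindent By (i), $\Phi(p)+1/p$ is holomorphic near $0$. If $\rho=1$, then $\Phi(p)=-\pi/(\alpha\sin(\pi p/\alpha))$ and (iii) is immediate. If $\rho<1$, then $e^{\pm i\pi/\alpha}\in\Sigma$. For $\lambda>0$, Equation \eqref{MB} gives
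\begin{align*}
\log\varphi(\lambda e^{-i\pi/\alpha})-\log\varphi(\lambda e^{i\pi/\alpha})&=\frac{1}{2\pi i}\int_{\operatorname{Re}s=s_0}\frac{2i\pi\sin(\pi\rho s)}{s\sin(\pi s)}\lambda^sds\\
&=\log(1+\lambda e^{i\pi\rho})-\log(1+\lambda e^{-i\pi\rho}).
\end{align*}
In other words,
$$(1+\lambda e^{i\pi\rho})\,\varphi(\lambda e^{i\pi/\alpha})=(1+\lambda e^{-i\pi\rho})\,\varphi(\lambda e^{-i\pi/\alpha}).$$
We take the transform of both sides at the point $p+1$. By \eqref{rules},
$$\sin\big(\pi(p+1)/\alpha\big)\,\Phi(p+1)+\sin\big(\pi(\rho+p/\alpha)\big)\,\Phi(p)=0,$$
which is (iii).
\end{proof}

\end{document}
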